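\documentclass[11pt, reqno]{amsart}

\title{On Borel Anosov subgroups of $\SL(d,\R)$ and the spin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{ntheorem}{Theorem}
\renewcommand{\thentheorem}{\Alph{ntheorem}}
\newtheorem{ncorollary}[ntheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\def\R{\mathbf{R}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\Gamma}
\def\tC{\widetilde{\mathcal{C}}}

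\begin{document}

\begin{abstract}
We give a short proof of Dey's theorem on antipodal flags in $\R^d$, and of its consequence that, for $d\not\equiv 0,\pm1 \pmod 8$, every Borel Anosov subgroup of $\SL(d,\R)$ is virtually a free group or a surface group.
The proof treats all such $d$ at once, including $d=5$.
It replaces the classification of the components of an intersection of two big Schubert cells by the computation of one square in $\Spin(d)$.
It also shows that antipodal circles are maximally antipodal, and not only locally so.
\end{abstract}

\maketitle

\section{Introduction}

Anosov subgroups, defined by Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, are hyperbolic groups whose Gromov boundaries embed in flag manifolds as sets of pairwise transverse flags.
Sambarino asked whether a Borel Anosov subgroup of $\SL(d,\R)$ must have a free group or a surface group as a subgroup of finite index.
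The answer is yes for $d=3,4$ by Canary--Tsouvalas \cite{CT}, and for $d\equiv 2 \pmod 4$ by Tsouvalas \cite{Tso}.
Dey \cite{Dey} extended this to all $d\neq5$ satisfying
\begin{equation}\label{eqn:d}
 d\not\equiv 0,\pm1 \pmod 8,
\end{equation}
and reported a computer verification for $d=5$, carried out with Su Ji Hong.

The purpose of this paper is to give a simpler proof of Dey's results, valid for every natural number $d$ satisfying \eqref{eqn:d}.
The main theorem is a statement about flags (\S\ref{subsec:antipodal}).
The applications concern discrete groups (\S\ref{subsec:Borel}) and quasi-isometric embeddings (\S\ref{subsec:URU}).

\subsection{Antipodal subsets}\label{subsec:antipodal}

Let $d\ge2$. We write $\F_d$ for the manifold of complete flags $\sigma=(\sigma^{(1)}\subset\dots\subset\sigma^{(d-1)})$ in $\R^d$, where $\dim\sigma^{(k)}=k$.
Two flags $\sigma,\tau$ are {\em antipodal} if $\sigma^{(k)}\oplus\tau^{(d-k)}=\R^d$ for $1\le k\le d-1$; this relation is symmetric.
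The flags antipodal to $\sigma$ form the {\em big cell} $\C_\sigma$, an open subset of $\F_d$ homeomorphic to $\R^{d(d-1)/2}$.
Put $\E_\sigma\coloneqq\F_d\setminus\C_\sigma$.

The following is \cite[Theorem A]{Dey}, with the case $d=5$ included.

\begin{ntheorem}\label{thm:main}
Assume \eqref{eqn:d}.
Let $\sigma_-,\sigma_+\in\F_d$ be antipodal, let $\Omega$ be a connected component of $\C_{\sigma_-}\cap\C_{\sigma_+}$, and let $c:[-1,1]\to\F_d$ be a continuous path from $\sigma_-$ to $\sigma_+$ with $c((-1,1))\subset\Omega$.
Then $c$ meets $\E_\sigma$ for every $\sigma\in\Omega$.
\end{ntheorem}

The idea of the proof is to lift flags to the covering space $\Spin(d)\to\F_d$.
There, two points lying over antipodal flags cannot trade places while their flags stay antipodal (Theorem \ref{thm:swaps}).
A counterexample to Theorem \ref{thm:main} would let them do so in three moves.
Besides path lifting, the argument uses only the Clifford algebra description of $\Spin(d)$ and the fact that $\C_\sigma$ is a cell.

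\begin{remark}[Earlier proofs]
Dey derives Theorem \ref{thm:main} from the fact that inversion in a unipotent group preserves no component of $\C_{\sigma_-}\cap\C_{\sigma_+}$.
He proves this fact in five cases. Apart from $d=3$ and $d\equiv2\pmod4$, they rely on the work of Shapiro--Shapiro--Vainshtein \cite{SSV1,SSV2}, which identifies these components with the orbits of a group acting on triangular matrices over the field with two elements, and classifies the orbits.
His strategy has been carried out for other Lie groups in \cite{DGR,KT}.
For $d\equiv2\pmod 4$ there is a simple argument based on the sign of a skew-symmetric form; see \cite{Tso} and \cite[\S2.2]{Dey}.
Kassel--Nolte \cite[\S1.5]{KN} develop that method for all simple Lie groups. They single out Dey's cases $d\equiv3,4,5\pmod8$ as the only known positive answers to Sambarino's question that it does not reach.
The proof below uses none of these results.
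\end{remark}

\begin{remark}[Sources of the method]
Lifts of Schubert cells to $\Spin(d)$ were studied by Goulart--Saldanha \cite{GS}, and Alves--Saldanha \cite{AS} use them to split $\C_{\sigma_-}\cap\C_{\sigma_+}$ into open and closed pieces.
Our invariant $\pos$ records such a lifted cell.
It is a spin version of the oriented relative position of Stecker--Treib \cite{ST}, who already observe that transverse positions need not be involutions, and it takes over the role of the sign in Tsouvalas's method.
The formula for the square of a lift of an orthogonal involution is classical.
Evans--Riestenberg \cite{ER} connected condition \eqref{eqn:d} with spinors from the other side, by constructing antipodal spheres when it fails.
What we add is the observation that inversion on the lifted big cell detects \eqref{eqn:d}, and that this alone implies Dey's theorems.
\end{remark}

\begin{definition}
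A subset of $\F_d$ is {\em antipodal} if its points are pairwise antipodal, and {\em maximally antipodal} if it is maximal under inclusion among such subsets.
A map from a topological space to $\F_d$ is {\em antipodal} if it is continuous and sends distinct points to antipodal flags.
\end{definition}

\begin{ntheorem}\label{thm:circle}
Assume \eqref{eqn:d}, and let $c:S^1\to\F_d$ be an antipodal map.
Then $c$ is not null-homotopic, and no flag is antipodal to every point of $c(S^1)$.
Thus $c(S^1)$ is maximally antipodal.
\end{ntheorem}

Dey proves maximality within a neighborhood of $c(S^1)$ \cite[Corollary B]{Dey}. He obtains global maximality for limit sets of Borel Anosov surface groups, and leaves it open for general circles.
For $d\equiv2\pmod 4$, global maximality follows from the argument of \cite{Tso}, as noted in \cite{ER}.
For constraints on the homotopy classes of limit curves of Anosov representations, see \cite{KN}.

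\subsection{Borel Anosov subgroups}\label{subsec:Borel}

Theorem \ref{thm:circle} restricts the hyperbolic groups whose boundaries can be mapped antipodally to $\F_d$.

\begin{ntheorem}\label{thm:groups}
Assume \eqref{eqn:d}.
Let $\G$ be a hyperbolic group whose Gromov boundary admits an antipodal map $\partial_\infty\G\to\F_d$.
Then some finite index subgroup of $\G$ is free or is the fundamental group of a closed hyperbolic surface.
\end{ntheorem}

This contains \cite[Theorem C]{Dey}, which concerns {\em $B$-boundary embedded} subgroups: hyperbolic subgroups $\G<\SL(d,\R)$ with a $\G$-equivariant antipodal map $\partial_\infty\G\to\F_d$.

\begin{definition}
Write $s_1(g)\ge\dots\ge s_d(g)$ for the singular values of a matrix $g$.
A finitely generated group $\G<\SL(d,\R)$, with word length $|\cdot|$, is {\em Borel Anosov} if for some $a,b>0$ we have
\[
 \log s_k(\gamma)-\log s_{k+1}(\gamma)\ge a|\gamma|-b
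 \qquad(\gamma\in\G,\ 1\le k\le d-1).
\]
\end{definition}

Borel Anosov subgroups are hyperbolic and $B$-boundary embedded \cite{KLP,BPS}.
We therefore recover \cite[Corollary D]{Dey}.

\begin{ncorollary}\label{cor:BA}
Under \eqref{eqn:d}, every Borel Anosov subgroup of $\SL(d,\R)$ is virtually free or virtually the fundamental group of a closed hyperbolic surface.
\end{ncorollary}

\subsection{Uniformly regular quasi-isometric embeddings}\label{subsec:URU}

Let $X_d$ be the symmetric space $\SL(d,\R)/\SO(d)$.
Uniformly regular quasi-isometric embeddings into $X_d$, defined in \cite[Definition 2.26]{KL}, generalize the orbit maps of Borel Anosov subgroups.

\begin{ntheorem}\label{thm:URU}
Assume \eqref{eqn:d}.
Let $Z$ be a locally compact geodesic Gromov hyperbolic space such that some proper subset of $\partial_\infty Z$ is homeomorphic to a circle.
Then there is no uniformly regular quasi-isometric embedding $Z\to X_d$.
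\end{ntheorem}

In \cite[Theorem F]{Dey} the circle is assumed not to be open in $\partial_\infty Z$, which is a stronger hypothesis.

\subsection*{Outline of this paper}

Section \ref{sec:spin} contains the one computation we need.
Theorems \ref{thm:main} and \ref{thm:circle} are deduced from it in Section \ref{sec:main}, and Theorems \ref{thm:groups} and \ref{thm:URU} follow in Section \ref{sec:applications}.
In Section \ref{sec:further} we recover Dey's result on unipotent inversion and discuss the sharpness of \eqref{eqn:d}.

\section{An involution on the preimage of a big cell in the spin group}\label{sec:spin}

We recall the definition of the spin group; see \cite[Chapter I, \S2]{LM}.
In the Clifford algebra of Euclidean $\R^d$, unit vectors square to $-1$ and orthogonal vectors anticommute.
The products of an even number of unit vectors form the compact Lie group $\Spin(d)$.
There is a two-sheeted covering homomorphism
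\[
 \Spin(d)\to\SO(d),\qquad x\mapsto\bar x,
\]
with kernel $\{\pm1\}$. It sends a product $v_1\cdots v_{2m}$ of unit vectors to the product of the reflections in the hyperplanes $v_1^\perp,\dots,v_{2m}^\perp$.

Let $e_1,\dots,e_d$ be the standard basis, and define antipodal flags $\tau_\pm$ by
\[
 \tau_-^{(k)}={\rm span}\{e_1,\dots,e_k\},\qquad
 \tau_+^{(k)}={\rm span}\{e_d,\dots,e_{d+1-k}\}.
\]
By Gram--Schmidt, $\SO(d)$ acts transitively on $\F_d$. The stabilizer of $\tau_-$ consists of diagonal matrices and is finite.
Hence
\[
 \pi:\Spin(d)\to\F_d,\qquad \pi(x)=\bar x\tau_-,
\]
is a covering map.
Put $\tC\coloneqq\pi^{-1}(\C_{\tau_-})$.
The matrix $\bar x^{-1}$ takes the pair $(\pi(x),\pi(y))$ to $(\tau_-,\pi(x^{-1}y))$, so
\begin{equation}\label{eqn:antipodal}
 \pi(x)\text{ and }\pi(y)\text{ are antipodal}\iff x^{-1}y\in\tC.
\end{equation}
The left side is symmetric in $x$ and $y$. Therefore the inversion $x\mapsto x^{-1}$ preserves $\tC$ and permutes its connected components.

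\begin{theorem}\label{thm:swaps}
If $d$ satisfies \eqref{eqn:d}, then inversion maps no connected component of $\tC$ to itself.
\end{theorem}

\begin{proof}
Since $\C_{\tau_-}$ is a cell, $\pi$ maps each component of $\tC$ homeomorphically onto it.
So each component contains exactly one point of the fiber $W\coloneqq\pi^{-1}(\tau_+)$.
An orthogonal matrix takes $\tau_-$ to $\tau_+$ if and only if it sends each $e_k$ to $\pm e_{d+1-k}$, that is, if and only if it is antidiagonal.
Hence $W$ is invariant under inversion.

Suppose that some component is invariant. Its unique point $w\in W$ then satisfies $w=w^{-1}$.
Thus $\bar w$ is an orthogonal involution of determinant $1$, and its $(-1)$-eigenspace has even dimension $2m$.
Let $v_1,\dots,v_{2m}$ be an orthonormal basis of this eigenspace.
Then $\bar w$ is the product of the reflections in the $v_i^\perp$, so
\[
 w=\pm(v_1v_2)(v_3v_4)\cdots(v_{2m-1}v_{2m}).
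\]
The $m$ factors commute, and each has square $-1$.
Hence $1=w^2=(-1)^m$, so $m$ is even and
\[
 \tr\bar w=d-4m\equiv d \pmod 8.
\]
But an antidiagonal orthogonal matrix has trace $0$ or $\pm1$. This contradicts \eqref{eqn:d}.
\end{proof}

Call $(x,y)\in\Spin(d)\times\Spin(d)$ an {\em antipodal pair} if $\pi(x)$ and $\pi(y)$ are antipodal.
For such a pair, \eqref{eqn:antipodal} allows us to define
\[
 \pos(x,y)\coloneqq\text{the component of $\tC$ containing }x^{-1}y.
\]
By continuity, {\em $\pos$ is constant along any path of antipodal pairs}.
Since $y^{-1}x=(x^{-1}y)^{-1}$, Theorem \ref{thm:swaps} says that, under \eqref{eqn:d},
\begin{equation}\label{eqn:pos}
 \pos(x,y)\ne\pos(y,x)\quad\text{for every antipodal pair }(x,y).
\end{equation}

\section{Proofs of Theorems \ref*{thm:main} and \ref*{thm:circle}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref*{thm:main}]
Suppose that $c$ misses $\E_\sigma$ for some $\sigma\in\Omega$.
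Lift $c$ to a path $\tilde c$ in $\Spin(d)$, and put $x_\pm\coloneqq\tilde c(\pm1)$.
As $\Omega$ is a connected open subset of a manifold, it contains a path $b$ from $c(0)$ to $\sigma$.
Let $\tilde b$ be the lift of $b$ starting at $\tilde c(0)$, and let $y$ be its endpoint.
We claim that
\[
 \pos(x_-,y)=\pos(x_-,x_+)=\pos(y,x_+)=\pos(y,x_-).
\]
Each equality comes from a path of antipodal pairs in which only one entry moves.
\begin{enumerate}[label=(\roman*)]
 \item Move the second entry from $y$ to $x_+$, backwards along $\tilde b$ and then along $\tilde c\vert_{[0,1]}$. Its flag stays in $\Omega\cup\{\sigma_+\}\subset\C_{\sigma_-}$.
 \item Move the first entry from $x_-$ to $y$, along $\tilde c\vert_{[-1,0]}$ and then along $\tilde b$. Its flag stays in $\{\sigma_-\}\cup\Omega\subset\C_{\sigma_+}$.
 \item Move the second entry from $x_+$ to $x_-$, backwards along $\tilde c$. Its flag stays in $\C_\sigma$, by our supposition.
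\end{enumerate}
This proves the claim, which contradicts \eqref{eqn:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref*{thm:circle}]
View $S^1$ as the unit complex numbers.
If $c$ is null-homotopic, it lifts to a continuous map $\tilde c:S^1\to\Spin(d)$.
The pairs $(\tilde c(z),\tilde c(-z))$ are antipodal, so $\pos(\tilde c(z),\tilde c(-z))$ is independent of $z\in S^1$.
Comparing $z=1$ with $z=-1$ contradicts \eqref{eqn:pos}.

Hence $c$ is not null-homotopic, and its image cannot lie in any of the contractible sets $\C_\sigma$.
(This last step is an observation of Dey recorded in \cite{ER}.)
\end{proof}

\section{Proofs of Theorems \ref*{thm:groups} and \ref*{thm:URU}}\label{sec:applications}

Both theorems rest on the following form of Theorem \ref{thm:circle}.

\begin{lemma}\label{lem:circle}
Assume \eqref{eqn:d}, and let $Y$ be a topological space with an antipodal map $\xi:Y\to\F_d$.
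If $S\subset Y$ is homeomorphic to a circle, then $S=Y$.
\end{lemma}

\begin{proof}
For $p\in Y\setminus S$, the flag $\xi(p)$ would be antipodal to every point of $\xi(S)$. Theorem \ref{thm:circle}, applied to $\xi\vert_S$, forbids this.
\end{proof}

We use two general facts about a hyperbolic group $\G$. The same references are used in \cite{Dey}.
\begin{enumerate}[label=(\alph*)]
 \item\label{fact:BK} If $\G$ is not virtually free, then $\partial_\infty\G$ contains a subset homeomorphic to a circle (Bonk--Kleiner \cite[Corollary 2]{BK}).
 \item\label{fact:conv} If $\partial_\infty\G$ is homeomorphic to a circle, then $\G$ is virtually the fundamental group of a closed hyperbolic surface (Tukia, Gabai, Casson--Jungreis and Freden; see \cite[Theorem 5.4]{KB}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref*{thm:groups}]
If $\G$ is not virtually free, then $\partial_\infty\G$ contains a circle by \ref{fact:BK}.
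By Lemma \ref{lem:circle} this circle is all of $\partial_\infty\G$, and \ref{fact:conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref*{thm:URU}]
By Kapovich--Leeb--Porti \cite[Theorem 1.2]{KLP}, a uniformly regular quasi-isometric embedding of a locally compact geodesic hyperbolic space $Z$ into $X_d$ induces an antipodal map $\partial_\infty Z\to\F_d$.
By Lemma \ref{lem:circle}, no proper subset of $\partial_\infty Z$ is then a circle.
\end{proof}

\section{Some further remarks}\label{sec:further}

We did not need Dey's main technical result \cite[Theorem 2.4]{Dey}, but it too follows from \eqref{eqn:pos}.
Let $U_d$ be the group of upper triangular unipotent matrices, with identity $\mathbf I$.
The map $u\mapsto u\tau_+$ identifies $U_d$ with $\C_{\tau_-}$, and identifies
\[
 U_d^\circ\coloneqq\{u\in U_d\mid u\tau_+\text{ is antipodal to }\tau_+\}
\]
with $\C_{\tau_-}\cap\C_{\tau_+}$.

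\begin{proposition}
Assume \eqref{eqn:d}. For every $u\in U_d^\circ$, the matrices $u$ and $u^{-1}$ lie in different connected components of $U_d^\circ$.
\end{proposition}

\begin{proof}
Since $U_d$ is contractible, the map $g\mapsto g\tau_+$ has a continuous lift $f:U_d\to\Spin(d)$.
Choose a path $g_t$ in $U_d$ from $\mathbf I$ to $u^{-1}$.
The flags $g_t\tau_+$ and $g_tu\tau_+$ are antipodal for all $t$. So $u^{-1}\in U_d^\circ$ and, by \eqref{eqn:pos},
\[
 \pos(f(\mathbf I),f(u))=\pos(f(u^{-1}),f(\mathbf I))\ne\pos(f(\mathbf I),f(u^{-1})).
\]
The function $g\mapsto\pos(f(\mathbf I),f(g))$ is constant on each component of $U_d^\circ$, so the result follows.
\end{proof}

\begin{remark}
Condition \eqref{eqn:d} cannot be weakened in Theorem \ref{thm:main} or Theorem \ref{thm:circle}.
For every $d\ge2$ with $d\equiv0,\pm1\pmod8$, Evans--Riestenberg \cite{ER} construct an antipodal $3$-sphere $\Sigma\subset\F_d$.
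No circle in $\Sigma$ is maximally antipodal.
Moreover, for distinct $\sigma_\pm\in\Sigma$, the connected set $\Sigma\setminus\{\sigma_\pm\}$ lies in a single component $\Omega$ of $\C_{\sigma_-}\cap\C_{\sigma_+}$.
An embedded arc $c$ in $\Sigma$ from $\sigma_-$ to $\sigma_+$ then misses $\E_\sigma$ for every $\sigma\in\Sigma$ not on $c$.
Our argument does not decide Sambarino's question for these $d$.
\end{remark}

\end{document}
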